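\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}

\title{A $3\times3$ matrix proof of the counterexample to $t$-atom positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson showed, by a coefficient extraction in fourteen variables, that a
key polynomial can have a negative term in its expansion in Demazure $t$-atoms.
We prove his formula by hand, directly from the definitions. Two short lemmas
give a recurrence for all compositions with parts at most two, and for his
example the recurrence is a $3\times3$ matrix. The same matrix gives infinitely
many counterexamples. The accompanying minimality statement remains a finite
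machine check, which we reduce to a short program printed in full.
\end{abstract}

\maketitle

\section{Introduction}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\[
 \partial_iF=\frac{F-s_iF}{x_i-x_{i+1}},\qquad
 \pi_iF=\partial_i(x_iF),\qquad
 T_i=(1-t)(\pi_i-1)+ts_i .
\]
The \emph{key polynomials} $\K_b$ and the \emph{Demazure $t$-atoms} $\A_b$ are
indexed by weak compositions $b$. Both equal $x^b$ if $b$ is weakly decreasing,
and
\[
 \K_b=\pi_i\K_{s_ib},\qquad \A_b=T_i\A_{s_ib}\qquad\text{if }b_i<b_{i+1}.
\]
The $t$-atoms specialize to the monomials at $t=1$, so they form a basis over
$\mathbb Q(t)$. Let $B_n$ be the set of words $b\in\{0,1,2\}^n$ with sum $n$.
For $b\in B_n$, let $c_b(t)$ be the coefficient of $\A_{(1^n)}$ in $\K_b$.

\begin{theorem}[Alexandersson {\cite[Theorem 1]{A}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] For $\alpha=(0,(0,1,2)^4,2)\in B_{14}$,
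\begin{align*}
 c_\alpha(t)={}&t^5+t^6+2t^7-t^{10}+5t^{11}+10t^{12}+26t^{13}+42t^{14}\\
 &+58t^{15}+66t^{16}+59t^{17}+42t^{18}+22t^{19}+7t^{20}+t^{21}.
\end{align*}
In particular, the only negative term is $-t^{10}$, and $c_\alpha(1)=341$.
\item[(b)] If $n\le13$ and $b\in B_n$, then $c_b(t)$ has no negative term.
\end{enumerate}
\end{theorem}

As shown in \cite{A}, part (a) alone disproves the conjectured atom positivity
of flagged LLT polynomials and of modified nonsymmetric Macdonald polynomials
\cite{BHMPS}. The example is credited in \cite{A} to ChatGPT-6 Astra.

\subsection*{The previous proof}
The only proof I know of is the one in \cite{A}. It uses nonsymmetric
Hall--Littlewood duality to write
\[
 c_b(t)=[x_1\cdots x_n]\ \K_b\prod_{i<j}\frac{1-x_i/x_j}{1-tx_i/x_j}.
\]
For (a), it constructs $\K_\alpha$ in fourteen variables and extracts this
coefficient from its product with $91$ power series. For (b), it proves a
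vanishing rule and a factorization rule and then makes $9360$ further
extractions. Only the outcomes of these computations are reported.

\subsection*{What is new}
\begin{itemize}
\item Proposition~\ref{rec} computes $c_b(t)$ for every $b\in B_n$ by reading
$b$ one letter at a time. Its proof uses only the definitions above.
\item Part (a) gets a complete proof by hand, with the arithmetic displayed
(Section~\ref{seca}). It needs no computer, no duality theorem and no other
cited result.
\item For part (b), the vanishing and factorization rules become immediate.
The multivariate extractions are replaced by additions and shifts on vectors of
at most $50$ polynomials in $t$ (Section~\ref{secb}).
\item The word $(0,(0,1,2)^j,2)$ is a counterexample for every $j\ge4$
(Section~\ref{secfam}).
\end{itemize}

\subsection*{What is not achieved}
I have not removed the computer from part (b). I prove that (b) is equivalent
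to the statement that the program in Section~\ref{secb} prints \texttt{True}.
I have traced that program by hand on short words but have not executed it.
Running it completes a proof of (b) independent of \cite{A}; the only run of
the finite check that I can point to is Alexandersson's, by his method.
Nothing else in this paper depends on (b).

\subsection*{Sources of ideas}
Lemma~\ref{key} is a matrix product formula proved by an exchange relation.
This method is familiar from vertex models \cite{BW,BBBG}. Its operators were
suggested by the two-column case of the right-key rule of Lascoux and
Sch\"utzenberger \cite{LS}. The path weights in Lemma~\ref{path} are of
Al-Salam--Carlitz type, and related weights count subspaces over finite fields
\cite{FS}.

\section{The recurrence}

\subsection{The coefficient of $\A_{(1^n)}$ in a monomial}
Read $a\in B_n$ as a path that starts and ends at level $0$. A step from level
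$g$ has the following effect and weight:
\[
\begin{array}{c|ccc}
 \text{letter}&0&1&2\\ \hline
 \text{new level}&g+1&g&g-1\\
 \text{weight}&1&t^g&w_g:=t^{2g-1}-t^{g-1}
\end{array}
\]
Let $\Lambda(x^a)$ be the product of the weights of the steps. Since $w_0=0$,
a path that goes below level $0$ has weight zero. Extend $\Lambda$ linearly to
the $\mathbb Q(t)$-span $V$ of the monomials $x^a$, $a\in B_n$.

\begin{lemma}\label{path}
For $b\in B_n$ we have $\K_b\in V$ and $c_b(t)=\Lambda(\K_b)$.
\end{lemma}

\begin{proof}
Write $x=x_i$ and $y=x_{i+1}$. The definitions give
\[
 \pi_i=1+y\,\partial_i,\qquad T_i=t+(y-tx)\,\partial_i .
\]
For $F\in V$, the polynomial $\partial_iF$ is symmetric in $x,y$ and has degree
at most one in each. It is therefore a combination of $1$, $xy$ and $x+y$, with
coefficients in the other variables. In particular, $\pi_i$ and $T_i$ preserve
$V$. So $\K_b\in V$, and the independent polynomials $\A_a$, $a\in B_n$, form a
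basis of $V$.

Fix the letters outside positions $i,i+1$, and let $g$ be the level before step
$i$. The products of $y-tx$ with $1$, $xy$ and $x+y$ give these two steps the
total weights
\[
 t^{g+1}-t\cdot t^g,\qquad
 t^gw_g-t\cdot w_gt^{g-1},\qquad
 w_{g+1}+(1-t)t^{2g}-tw_g .
\]
All three are zero. Hence $\Lambda(T_iF)=t\Lambda(F)$.

It follows that $\Lambda(\A_a)$ is a power of $t$ times $\Lambda(x^{a^+})$,
where $a^+$ is the decreasing rearrangement of $a$. If $a\ne(1^n)$, then $a^+$
begins with $2$, so $\Lambda(\A_a)=0$. Finally,
$\Lambda(\A_{(1^n)})=\Lambda(x_1\cdots x_n)=1$.
\end{proof}

\subsection{A product formula for keys}
In the ring $R=\mathbb Z[e,f,z]$, define $h_k=0$ for $k<0$, $h_0=1$, and
\begin{equation}\label{pieri}
 eh_k=h_{k+1}+fh_{k-1}\qquad(k\ge0).
\end{equation}
Since $h_k$ is monic of degree $k$ in $e$, the products $h_kf^lz^m$ with
$k,l,m\ge0$ form a basis of $R$. Only the basis element $1$ has a nonzero
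constant term. Define linear maps $\lambda,\rho\colon R\to R$ by
\[
 \lambda(h_kz^m)=h_{k-1}z^m,\qquad
 \lambda(fv)=zv,\qquad
 \rho(v)=\frac{v-v|_{z=0}}{z}\qquad(v\in R).
\]
We identify elements of $R$ with multiplication operators. Then $\lambda$
commutes with $z$, and $\rho$ commutes with $e$ and $f$. Treating the $x$
variables as scalars, put
\[
 X(x)=1+ex+fx^2,\qquad
 W_0(x)=X(x),\quad W_1(x)=\lambda X(x),\quad W_2(x)=\rho\lambda X(x).
\]

\begin{lemma}\label{key}
For every $b\in\{0,1,2\}^n$,
\[
 \K_b=\bigl(W_{b_n}(x_n)\cdots W_{b_1}(x_1)\,1\bigr)\big|_{e=f=z=0}.
\]
\end{lemma}

\begin{proof}
We have $W_2(x)1=x^2$ and $W_1(x)z^m=(x+zx^2)z^m$. So for weakly decreasing $b$
the expression in parentheses is
\[
 \prod_{b_i=2}x_i^2\ \prod_{b_i=1}(x_i+zx_i^2)\ \prod_{b_i=0}X(x_i),
\]
which specializes to $x^b$. It remains to check the recursion for keys.

Let $C=\lambda e-e\lambda$. This operator commutes with $z$ and kills multiples
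of $f$. By \eqref{pieri}, $C(1)=1$ and $C(h_{k+1})=zh_k-fh_{k-1}$ for $k\ge0$.
Consequently
\begin{equation}\label{rels}
 Cf=0,\qquad \lambda C=0,\qquad \lambda f-f\lambda=Ce,\qquad
 \lambda\rho\lambda=\rho\lambda\lambda .
\end{equation}
In the third identity, both sides kill $fv$ and send $h_kz^m$ to
$(zh_k-fh_{k-1})z^m$. In the fourth, both sides send $fv$ to $\lambda(v)$ and
$h_kz^m$ to $h_{k-2}\,\rho(z^m)$.

Write $x=x_i$ and $y=x_{i+1}$. By \eqref{rels},
$\lambda X(y)-X(y)\lambda=yC+y^2Ce=yCX(y)$, that is,
\[
 X(y)\lambda=(\lambda-yC)X(y).
\]
With $S=X(y)X(x)$, the operator $W_{b_{i+1}}(y)W_{b_i}(x)$ for each pair
$b_ib_{i+1}$ of distinct letters is therefore
\[
\begin{array}{ll@{\qquad\qquad}ll}
 10:&(\lambda-yC)S,&01:&\lambda S,\\
 20:&\rho(\lambda-yC)S,&02:&\rho\lambda S,\\
 21:&\lambda\rho(\lambda-yC)S,&12:&\rho\lambda(\lambda-yC)S=\lambda\rho\lambda S.
\end{array}
\]
Now $S$ is symmetric in $x,y$, while $\pi_i(1)=1$ and $\pi_i(y)=0$. So $\pi_i$
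sends each entry on the left to the entry on its right. This is the recursion
for keys.
\end{proof}

\subsection{Combining the two formulas}
A \emph{state} $[g,k,l,m]$ records a level $g\ge0$ and a basis element
$h_kf^lz^m$. A symbol with a negative entry means zero. On
$\mathbb Z[t]$-linear combinations of states, define
\begin{equation}\label{rules}
\begin{aligned}
 U[g,k,l,m]={}&[g+1,k,l,m]+t^g[g,k+1,l,m]+t^g[g,k-1,l+1,m]\\
              &+w_g[g-1,k,l+1,m],\\
 \lambda[g,k,l,m]={}&
   \begin{cases}[g,k,l-1,m+1]&\text{if }l>0,\\
                [g,k-1,0,m]&\text{if }l=0,\end{cases}\\
 \rho[g,k,l,m]={}&[g,k,l,m-1].
\end{aligned}
\end{equation}

\begin{proposition}\label{rec}
Let $b\in B_n$. Start from $[0,0,0,0]$ and read $b$ from left to right,
applying $U$, $\lambda U$ or $\rho\lambda U$ for the letter $0$, $1$ or $2$,
respectively. Then $c_b(t)$ is the coefficient of $[0,0,0,0]$ in the result.
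\end{proposition}

\begin{proof}
Expand Lemma~\ref{key} by choosing $1$, $ex_i$ or $fx_i^2$ from each factor
$X(x_i)$, and apply Lemma~\ref{path}. From level $g$, these choices lead to
levels $g+1$, $g$, $g-1$ and multiply by $1$, $t^ge$, $w_gf$, respectively.
By \eqref{pieri}, their sum is $U$. The maps $\lambda$ and $\rho$ act on $R$ as
before and do not change the level.
\end{proof}

Call $g+k+2l+m$ the \emph{height} of a state. The map $U$ raises it by one, and
$\lambda$ and $\rho$ each lower it by one. Thus
\begin{equation}\label{height}
 \text{after $i$ letters, every state that occurs has height }
 i-(b_1+\dots+b_i).
\end{equation}

\section{Proof of Theorem \ref{main}(a)}\label{seca}

Every nonempty proper prefix of $\alpha$ has height $1$ or $2$. There are three
states of height $1$ and seven of height $2$. Omitting brackets and commas, we
order them as
\[
 1000,\ 0100,\ 0001\qquad\text{and}\qquad
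 2000,\ 1100,\ 0200,\ 0010,\ 1001,\ 0101,\ 0002.
\]
We use row vectors, so each row of a matrix lists the image of one state. By
\eqref{rules}, the letter $0$ at height $1$ and the letter $1$ at height $2$
act by
\[
 Z=\begin{pmatrix}
 1&t&0&t-1&0&0&0\\
 0&1&1&1&0&0&0\\
 0&0&0&0&1&1&0
 \end{pmatrix},\qquad
 N=\left(\begin{array}{cccc|ccc}
 t^2&0&0&0&t^3-t&0&0\\
 1&t&0&0&t&t-1&0\\
 0&1&1&0&0&1&0\\
 0&0&0&0&1&1&0\\
 0&0&0&0&t&0&t-1\\
 0&0&0&0&1&1&1\\
 0&0&0&0&0&0&1
 \end{array}\right).
\]
The map $\rho$ kills the first four states of height $2$ and sends the last
three, in order, to the states of height $1$. So the letter $2$ at height $2$
acts by the matrix $N'$ formed by the last three columns of $N$. We find
\[
 ZN=\begin{pmatrix}
 t^2+t&t^2&0&0&t^3+t^2-1&t^2-1&0\\
 1&t+1&1&0&t+1&t+1&0\\
 0&0&0&0&t+1&1&t
 \end{pmatrix},
\]
and hence the block $(0,1,2)$ acts by
\[
 M=ZNN'=\begin{pmatrix}
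 t^5+2t^4+t^3-t-1&t^3-1&t^4-t\\
 t^3+2t^2+2t+1&t^2+t+1&t^2+t\\
 t^2+t+1&1&t^2+t
 \end{pmatrix}.
\]

The first letter of $\alpha$ produces the vector $v=(1,1,0)$. The map
$\rho\lambda$ sends $0010$ and $0101$ to $0000$ and kills the other states of
height $2$. So the last letter of $\alpha$ acts by the sum of the fourth and
sixth columns of $Z$, which is
\[
 \begin{pmatrix}t-1\\1\\1\end{pmatrix}=Jv^{\mathsf T},
 \qquad\text{where}\quad
 J=\begin{pmatrix}t-1&0&0\\0&1&1\\0&1&0\end{pmatrix}.
\]
The matrix $MJ$ is symmetric: its entries in positions $12$, $13$, $23$, and in
the transposed positions, are $t^4+t^3-t-1$, $t^3-1$, $t^2+t+1$. Thus
$MJ=JM^{\mathsf T}$, and Proposition~\ref{rec} gives
\[
 c_\alpha(t)=vM^4Jv^{\mathsf T}=(vM^2)\,J\,(vM^2)^{\mathsf T}.
\]
Two multiplications by $M$ give
\[
 vM=t\,(1+2t+2t^2+2t^3+t^4,\ \ 1+t+t^2,\ \ t+t^3),\qquad vM^2=t^2(p,q,r),
\]
where
\begin{align*}
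 p&=1+2t+4t^2+5t^3+8t^4+8t^5+7t^6+4t^7+t^8,\\
 q&=1+t+2t^2+2t^3+2t^4+2t^5+t^6,\\
 r&=t+t^2+t^3+2t^4+2t^5+2t^6+t^7.
\end{align*}
Therefore $c_\alpha(t)=t^4\bigl((t-1)p^2+q(q+2r)\bigr)$. The coefficients are
as follows.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|*{18}{r}}
 \text{degree}&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
 p^2&1&4&12&26&52&88&135&180&218&234&224&186&129&72&30&8&1&0\\ \hline
 (t-1)p^2&-1&-3&-8&-14&-26&-36&-47&-45&-38&-16&10&38&57&57&42&22&7&1\\
 q(q+2r)&1&4&9&16&26&36&46&50&48&42&32&20&9&2&0&0&0&0\\ \hline
 c_\alpha/t^4&0&1&1&2&0&0&-1&5&10&26&42&58&66&59&42&22&7&1
\end{array}
\]
The last row is the asserted polynomial. At $t=1$ its value is
$11\cdot31=341$. \qed

\section{The finite check for Theorem \ref{main}(b)}\label{secb}

There is no state of negative height, and $[0,0,0,0]$ is the only state of
height zero. By \eqref{height} and Proposition~\ref{rec}, $c_b=0$ if some
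prefix of $b$ has negative height, and $c_{b'b''}=c_{b'}c_{b''}$ if the prefix
$b'$ has height zero. So (b) holds if and only if it holds for the words of
length at most $13$ whose nonempty proper prefixes all have positive height.

A prefix of length $i$ of such a word has height at most $\min(i,13-i)\le6$.
Hence at most $28+15+6+1=50$ states occur at any time.

In the following Python program, \texttt{step} applies one letter according to
\eqref{rules}, with the two monomials of $w_g$ on separate lines. The function
\texttt{ok} extends a prefix in every way that can return to height zero by
length $13$, and tests the coefficients at the first return. All arithmetic is
with exact integers.

{\small
\begin{verbatim}
from collections import Counter

def step(v, a):     # v[g,k,l,m,d] = coefficient of t^d [g,k,l,m]
    w = Counter()
    for (g, k, l, m, d), c in v.items():
        for G, K, L, M, D, C in [(g+1, k,   l,   m, d,        c),    # U
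                                 (g,   k+1, l,   m, d+g,      c),
                                 (g,   k-1, l+1, m, d+g,      c),
                                 (g-1, k,   l+1, m, d+2*g-1,  c),
                                 (g-1, k,   l+1, m, d+g-1,   -c)]:
            if a >= 1:                                               # lambda
                K, L, M = (K, L-1, M+1) if L > 0 else (K-1, L, M)
            if a == 2:                                               # rho
                M -= 1
            if min(G, K, M) >= 0:
                w[G, K, L, M, D] += C
    return w

def ok(v, i, h):    # v = vector of a prefix of length i and height h
    if i > 0 and h == 0:
        return all(c >= 0 for c in v.values())
    return all(ok(step(v, a), i+1, h+1-a)
               for a in (0, 1, 2) if 0 <= h+1-a <= 12-i)

print(ok({(0, 0, 0, 0, 0): 1}, 0, 0))
\end{verbatim}
}

By Proposition~\ref{rec} and the reduction above, Theorem~\ref{main}(b) is
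exactly the statement that this program prints \texttt{True}. This evaluation
is the one step left to a machine, with the status described in the
introduction.

\section{An infinite family}\label{secfam}

This section is not needed for Theorem~\ref{main}.

\begin{corollary}
Let $\alpha_j=(0,(0,1,2)^j,2)$. For $j\ge3$,
\[
 c_{\alpha_j}(t)=t^{j+1}\bigl(1+t+2t^2+(4-j)t^3+O(t^4)\bigr).
\]
Together with Theorem~\ref{main}(a), this shows that $c_{\alpha_j}$ has a
negative term for every $j\ge4$.
\end{corollary}

\begin{proof}
Put $d_j=c_{\alpha_j}/t^{j+1}=t^{-1}v(M/t)^jJv^{\mathsf T}$. From $v$ and $vM$
we obtain
\[
 d_0=1,\qquad d_1=1+t+t^2+t^3+t^4,\qquad d_2=1+t+2t^2+t^3+O(t^4).
\]
The characteristic polynomial of $M/t$ is
$(\xi-t)\bigl((\xi-1)(\xi-\mu)+\nu\bigr)$, where $\mu=t+t^2+2t^3+t^4$ and
$\nu=t^3+t^4+t^5$. By the Cayley--Hamilton theorem, the differences
$\Delta_j=d_{j+1}-d_j$ satisfy
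\[
 \Delta_{j+2}=(t+\mu)\Delta_{j+1}-t\mu\,\Delta_j-\nu\,(d_{j+1}-td_j).
\]
In particular, every $d_j$ is a polynomial with constant term $1$. Modulo $t^4$
we have $\Delta_0\equiv t+t^2+t^3$ and $\Delta_1\equiv t^2$. The recurrence
gives $\Delta_2\equiv2t^3-t^3-t^3=0$, and then $\Delta_j\equiv-t^3$ for all
$j\ge3$. Summing these differences proves the formula.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} P.~Alexandersson, \emph{Counterexamples to flagged LLT and
nonsymmetric Macdonald atom positivity}, arXiv:2611.16899 (2026).

\bibitem{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger,
\emph{Flagged LLT polynomials, nonsymmetric plethysm, and nonsymmetric
Macdonald polynomials}, preprint (2025).

\bibitem{BW} A.~Borodin and M.~Wheeler, \emph{Nonsymmetric Macdonald
polynomials via integrable vertex models}, arXiv:1904.06804 (2019).

\bibitem{BBBG} B.~Brubaker, V.~Buciumas, D.~Bump and H.~P.~A.~Gustafsson,
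\emph{Colored five-vertex models and Demazure atoms}, arXiv:1902.01795 (2019).

\bibitem{FS} J.~D.~Farley and M.~K.~Srinivasan, \emph{Subspaces, subsets, and
Motzkin paths}, arXiv:2407.06559 (2024).

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Keys and standard
bases}, in Invariant Theory and Tableaux, IMA Vol.\ Math.\ Appl.\ 19, Springer,
1990, 125--144.

\end{thebibliography}

\end{document}
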